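\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Splitting without invariance]{On the Splitting of Manifolds Whose Product with a Circle Is K\"ahler}
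\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazzoni and Oprea proved that a compact co-K\"ahler manifold $M$ has a finite cyclic cover of the form $K\times S^1$. We assume only that $M\times S^1$ is K\"ahler, with no invariance under the circle. If $M\times S^1$ is projective, we show that a finite cyclic cover of $M$ splits off a circle in the profinite homotopy category, whatever the fundamental group. If $M\times S^1$ is K\"ahler, the splitting holds up to homotopy for nilpotent $M$, and up to diffeomorphism when $\pi_1(M)\cong\ZZ$ and $\dim M\geq 7$. The profinite completion cannot be removed in general: in each odd dimension at least $25$ we construct $M$ such that $M\times S^1$ is projective, but no finite cover of $M$ is homotopy equivalent to a product with a circle.
\end{abstract}

\maketitle

{\small\textbf{MSC classification}: 32Q55, 53C25, 14F35.}

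{\small\textbf{Key words and phrases}: co-K\"ahler manifolds, Gottlieb groups, profinite homotopy types.}

\section{Co-K\"ahler Manifolds and K\"ahler Products}

Li \cite{Li} identified the compact co-K\"ahler manifolds with the mapping tori of Hermitian isometries of compact K\"ahler manifolds. Bazzoni and Oprea \cite{BO} combined this with results of Conner--Raymond, Welsh and Sadowski on circle actions and obtained a splitting up to finite cover. We ask how much of that splitting survives when the geometric structure no longer provides a circle action.

All manifolds are smooth and connected. Recall that an almost contact metric structure $(J,\xi,\eta,g)$ on $M$ is \emph{co-K\"ahler} if $J$ is parallel. The product metric on $M\times S^1$ is then K\"ahler, and the rotations of $S^1$ are holomorphic isometries.

\begin{thm}[{\cite[Theorem 3.3]{BO}}]\label{thm:BO}
A compact co-K\"ahler manifold is diffeomorphic to $K\times_{\ZZ_m}S^1$, with $K$ compact K\"ahler. In particular, it has a finite cyclic cover $K\times S^1$.
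\end{thm}

The proof starts from the Killing field $\xi$. The later developments in \cite{BG,BLO} also use this field, and the splittings of K\"ahler manifolds in \cite{AMN,Pi} start from holomorphic vector fields or $1$-forms without zeros. Topological hypotheses do not readily supply such objects: a projective manifold can fibre over the circle although all its holomorphic $1$-forms have zeros \cite{CKSW}. For smooth circle actions on special classes of K\"ahler manifolds, see \cite{HLLS}.

Let $M$ be a closed manifold such that $M\times S^1$ has \emph{some} K\"ahler structure, unrelated to the product decomposition. We prove the following.

\begin{enumerate}
\item[(A)] If $M\times S^1$ is projective, then a finite cyclic cover of $M$ is profinitely a product with a circle. Moreover, a finite abelian cover has the cohomology of $K\times S^1$, with $K$ projective, for all finite local coefficients (Theorem~\ref{thm:profinite}).
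\item[(B)] If $M$ is nilpotent, then a finite cyclic cover is homotopy equivalent to a product with a circle. If $\pi_1(M)\cong\ZZ$ and $\dim M\geq7$, then a finite cyclic cover is diffeomorphic to such a product (Theorems~\ref{thm:nilpotent} and \ref{thm:cyclic}).
\item[(C)] The completion in (A) is necessary, and the restrictions in (B) cannot be omitted. There are examples with $M\times S^1$ projective in which no finite cover of $M$ has the homotopy type of a product with a circle, or of a compact co-K\"ahler manifold (Theorem~\ref{thm:example}).
\end{enumerate}

In the co-K\"ahler case, the complex structure turns the generator of the circle action on $M\times S^1$ into $\pm\xi$. In (A), the Galois group of a number field takes over this role. Below, homology and cohomology are rational unless other coefficients are shown.

\section{Gottlieb Groups and Galois Symmetry}

We write $\wh Y$ for the profinite completion of a connected finite complex $Y$. This is the pro-system of the spaces $Y_\alpha$ under $Y$ whose homotopy groups are finite and almost all zero. We use the following standard facts; see \cite{AM}, \cite{Qu} and \cite[Appendix E]{Lu}. The spaces $Y$ and $\wh Y$ have the same finite covers and the same cohomology with finite local coefficients. Fibre sequences of profinite spaces give long exact homotopy sequences, and homotopy groups detect equivalences. Finally, $\wh{Y\times S^1}\simeq\wh Y\times\wh S^1$, where $\wh S^1=K(\wh\ZZ,1)$.

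The \emph{Gottlieb group} $G(Y)$ is the image of the evaluation map $\pi_1(\Map(Y,Y),\mathrm{id})\to\pi_1(Y)$. Define $G(\wh Y)\subset\pi_1(\wh Y)$ in the same way. Thus $\gamma\in G(\wh Y)$ exactly when there is a map
$$\mu_\gamma\colon\wh Y\times\wh S^1\to\wh Y$$
which is the identity on the first factor and $\gamma$ on the second. Such elements are central. They are preserved by equivalences and by retractions, and $G(Y)$ maps into $G(\wh Y)$. If $\gamma$ lies in the fundamental group of a finite cover, then $\mu_\gamma$ lifts to that cover. Also, $G(\wh Y)$ is closed, since it is a continuous image of the profinite group $\varprojlim\pi_1\Map(Y,Y_\alpha)$.

The uncompleted form of the next lemma is due to Gottlieb \cite{Go} and Oprea \cite{Op}.

\begin{lem}\label{lem:split}
Let $p\colon Y\to T^r$ be a map, and let $\cF$ be the homotopy fibre of $\wh p$. If $\gamma_1,\dots,\gamma_r\in G(\wh Y)$ map to a basis of $\wh\ZZ^r$, then composing the $\mu_{\gamma_i}$ gives an equivalence $\cF\times\wh T^r\to\wh Y$. The same holds without completions.
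\end{lem}

\begin{proof}
By the exact sequence, $\cF$ is connected and has the same higher homotopy groups as $\wh Y$. The central elements $\gamma_i$ split $\pi_1(\wh Y)$ as $\pi_1(\cF)\times\wh\ZZ^r$. So the map is an isomorphism on homotopy groups.
\end{proof}

Our source of Gottlieb elements is the following form of Faltings' theorem.

\begin{thm}[{\cite{Fa}; see \cite[\S2]{De1}}]\label{thm:faltings}
Let $A$ be an abelian variety over a number field $k\subset\CC$. Put $\Lambda=H_1(A(\CC);\ZZ)$, and let $C\subset\End(\Lambda)$ be the commutant of $\End_k(A)$. The $\ZZ_p$-span of the image of $\mathrm{Gal}(\bar k/k)$ in $\End(\Lambda\otimes\ZZ_p)$ has finite index in $C\otimes\ZZ_p$ for every prime $p$, and index one for almost all $p$.
\end{thm}

For a smooth projective variety $X$, let $\Lambda=H_1(X;\ZZ)/\text{torsion}$ be the Albanese lattice. Let $\Lambda_0$ be the intersection of $\Lambda$ with the image of $G(\wh X)$ in $\Lambda\otimes\wh\ZZ$.

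\begin{prop}\label{prop:complex}
If $X$ is defined over a number field, then $\Lambda_0\otimes\RR$ is a complex subspace of $\Lambda\otimes\RR$.
\end{prop}

\begin{proof}
Choose a number field $k$ over which $X$ is defined and has a point. By \cite[\S12]{AM}, $\wh X$ is the profinite \'etale homotopy type of $X_{\bar k}$. So each element of $\mathrm{Gal}(\bar k/k)$ induces a pointed self-equivalence of $\wh X$, and the resulting action on $\Lambda\otimes\wh\ZZ$ is the usual one on the Tate module of the Albanese variety.

The image of $G(\wh X)$ is therefore Galois invariant. Being closed, it is a product of $\ZZ_p$-submodules. By Theorem~\ref{thm:faltings}, it is stable under $mC$ for a single integer $m>0$. Hence $\Lambda_0\otimes\RR$ is stable under $C\otimes\RR$. The complex structure commutes with all endomorphisms of the Albanese variety, so it belongs to $C\otimes\RR$.
\end{proof}

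\section{The Profinite Splitting}

To identify the factor complementary to the circle, we use a result of Liu, Maxim and Wang, which we state only for direct images.

\begin{thm}[{\cite[\S5]{LMW}}]\label{thm:LMW}
Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety, and let $X_\infty$ be the pullback of the universal cover of $A$. Let $\cL$ be a finite rank local system on $X$ over any field. If $H_c^*(X_\infty;\cL)$ is finite dimensional, then the sheaves $R^if_*\cL$ are locally constant.
\end{thm}

\begin{thm}\label{thm:profinite}
Let $M$ be a closed manifold such that $M\times S^1$ is homotopy equivalent to a smooth complex projective variety.
\begin{enumerate}
\item There are a finite cyclic cover $M_1\to M$ and a profinite space $\mathcal N$ such that $\wh{M_1}\simeq\mathcal N\times\wh S^1$.
\item There are a finite abelian cover $M_2\to M$, a smooth projective variety $K$ and a map $\wh{K\times S^1}\to\wh{M_2}$ which induces an isomorphism on cohomology for every finite local coefficient system on $M_2$.
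\end{enumerate}
\end{thm}

\begin{proof}
Call the variety $X$. By spreading out and Ehresmann's theorem, we may assume that $X$ is defined over a number field. The class $z$ of the circle factor is a primitive element of $\Lambda_0$. By Proposition~\ref{prop:complex}, $\Lambda_0$ has even rank $2g\geq2$.

(1) Choose $w\in\Lambda_0$ with nonzero projection to $H_1(M)$. Choose $\eta\colon M\to S^1$, surjective on $\pi_1$, with $\eta_*w=m>0$. Lifting $w$ to $G(\wh X)$ and projecting to $M$ gives $\gamma\in G(\wh M)$ with $\wh\eta_*\gamma=m$. Let $M_1$ be the $m$-fold cyclic cover defined by $\eta$. Then $\gamma\in G(\wh{M_1})$, and the lifted map $M_1\to S^1$ sends $\gamma$ to $1$. Now apply Lemma~\ref{lem:split}.

(2) By Proposition~\ref{prop:complex}, $\Lambda_0$ spans an abelian subvariety of the Albanese variety. Divide the latter by a complementary abelian subvariety. Then $\Lambda_0$ embeds with finite index in the lattice of the quotient. Pulling back along the corresponding isogeny gives a finite abelian cover $X'\simeq M_2\times S^1$ and a morphism $f\colon X'\to A$ with $\pi_1(A)=\Lambda_0$.

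Extend $z$ to a basis of $\Lambda_0$ and lift this basis to $G(\wh{X'})$, lifting $z$ to the circle factor. Lemma~\ref{lem:split} gives $\wh{X'}\simeq\cF\times\wh T^{2g}$, where $\cF$ is the homotopy fibre of $\wh f$. It follows on homotopy groups that
\begin{equation}\label{eq:M2}
\wh{M_2}\simeq\cF\times\wh T^{2g-1}.
\end{equation}

Let $\cL$ be a finite rank $\FF_p$-local system on $\cF$, and extend it to $X'$ by the product decomposition. Let $X_n$ be the pullback of $X'$ under multiplication by $n$ on $A$. Then $H^*(\cF;\cL)=\varinjlim H^*(X_n;\cL)$. This group is finite, since it is a summand of $H^*(X';\cL)$.

Put $\mathcal R=\FF_p[\Lambda_0]$. The ring $\wh{\mathcal R}=\varprojlim\FF_p[\Lambda_0/n\Lambda_0]$ is the product of the completions of $\mathcal R$ at all maximal ideals, so it is faithfully flat over $\mathcal R$. The dual of $H^*(\cF;\cL)$ is therefore
$$\varprojlim H_*(X_n;\cL^\vee)=H_*(X_\infty;\cL^\vee)\otimes_{\mathcal R}\wh{\mathcal R},$$
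and it contains $H_*(X_\infty;\cL^\vee)$. So this last module is finite and unchanged by completion. Thus $H^*(\cF;\cL)\cong H^*(X_\infty;\cL)$.

The same argument for $\cL^\vee$ and Poincar\'e duality show that $H_c^*(X_\infty;\cL)$ is finite. By Theorem~\ref{thm:LMW}, $H^*(X_\infty;\cL)\cong H^*(F;\cL)$ for a smooth fibre $F$ of $f$. Hence $F$ is nonempty and connected and, by d\'evissage, $\wh F\to\cF$ is an isomorphism on cohomology with all finite local coefficients. Let $K$ be the product of $F$ with $g-1$ elliptic curves. The assertion follows from \eqref{eq:M2} and the spectral sequence over $\wh T^{2g-1}$.
\end{proof}

In particular, the description of co-K\"ahler groups in \cite[\S5]{BO} has the following counterpart.

\begin{cor}
Under the same hypothesis, the profinite completion of $\pi_1(M)$ has an open normal subgroup $H\times\wh\ZZ$ with cyclic quotient.
\end{cor}

\section{Nilpotent Manifolds and Cyclic Fundamental Groups}

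For nilpotent spaces, Hodge theory can replace the Galois action. We then need neither projectivity nor completion. The passage between Gottlieb elements and derivations is familiar in rational homotopy theory; compare \cite{LO}.

\begin{thm}\label{thm:nilpotent}
Let $M$ be a closed manifold which is a nilpotent space. If $M\times S^1$ admits a K\"ahler structure, then a finite cyclic cover of $M$ is homotopy equivalent to a product with a circle.
\end{thm}

\begin{proof}
Put $X=M\times S^1$. Let $\mathcal D$ be the space of degree $-1$ derivations of $H^*(X)$ which annihilate the Pontryagin classes. The Hodge decomposition gives an action of $U(1)$ on $H^*(X;\RR)$ by ring automorphisms fixing these classes. So the image of $\mathcal D\otimes\RR$ in $H_1(X;\RR)$ is a complex subspace. It contains the class of the circle factor. Hence some $\partial\in\mathcal D$ is nonzero on $H^1(M)$.

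Let $t$ generate $H^1(S^1)$. Since $X$ is formal \cite{DGMS,Su}, the algebra map $u\mapsto u+t\,\partial u$ is realized by a loop in $\Map(X,X_\QQ)$ based at the rationalization map. Since $X$ is finite and nilpotent, a positive multiple of this loop comes from $\Map(X,X)$ \cite[Chapter II]{HMR}. Restricting and projecting to $M$, we get
\begin{equation}\label{eq:mu}
\mu\colon M\times S^1\to M,\qquad \mu|_M=\mathrm{id},\qquad \mu^*p_i(M)=p_i(M)\times1,
\end{equation}
whose orbit is nonzero in $H_1(M)$. Conclude as in Theorem~\ref{thm:profinite}(1), without completions.
\end{proof}

\begin{thm}\label{thm:cyclic}
Let $M$ be a closed manifold with $\pi_1(M)\cong\ZZ$ and $\dim M\geq7$. If $M\times S^1$ admits a K\"ahler structure, then a finite cyclic cover of $M$ is diffeomorphic to $N\times S^1$, where $N$ has the integral cohomology ring of a compact K\"ahler manifold.
\end{thm}

\begin{proof}
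The Albanese map $f\colon X=M\times S^1\to A$ goes onto an elliptic curve and is an isomorphism on $\pi_1$. Let $F$ be a smooth fibre. For each critical value $c$, take a small disc $\Delta_c$ and a nearby fibre $F_c$. Put $v_p=\sum_c\dim H_*(f^{-1}\Delta_c,F_c;\FF_p)$.

Let $f_n\colon X_n\to A_n$ be the $n$-fold cover in the direction of the circle factor, and let $\Delta\subset A_n$ be a disc containing all critical values. Then $H_*(f_n^{-1}\Delta,F;\FF_p)$ has dimension $nv_p$, while $H_*(X_n,f_n^{-1}\Delta;\FF_p)$ has dimension at most $3\dim H_*(F;\FF_p)$. But $X_n$ is diffeomorphic to $X$ for all $n$. So $v_p=0$ for every $p$, and $F\to\wt X\simeq\wt M$ is an integral homology equivalence.

The monodromy of $f$ on $H^*(F)$ therefore factors through the deck group $\ZZ^2$. By \cite[\S1]{De2}, its complexification is a sum of irreducible local systems which underlie polarized complex variations of Hodge structure. These have rank one, so they are unitary. The monodromy also preserves a lattice, so it is finite. After a finite cyclic cover, $\pi_1(M)$ acts trivially on $H_*(\wt M;\ZZ)$, and $M$ is nilpotent. After another, we have a map \eqref{eq:mu} whose orbit generates $\pi_1(M)$.

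The homotopy groups of $M$ are finitely generated. So, by Browder--Levine \cite{BL}, $M$ is a mapping torus $N_\varphi$ with $N\simeq\wt M$. The restriction of $\mu$ to $N\times S^1$ yields a homotopy between the identity and $\varphi$. This defines an element $\sigma$ of the middle term of the smooth surgery sequence \cite{Wa}
$$L_{\dim N+2}(1)\to\mathcal S_\partial(N\times I)\to[\Sigma N_+,G/O],$$
which is an exact sequence of groups under stacking. The first map has finite image, as it is given by connected sum with homotopy spheres. The normal invariant of $\sigma$ is torsion, by the condition on Pontryagin classes in \eqref{eq:mu}. Thus $\sigma^k=1$ for some $k>0$. Then $\varphi^k$ is pseudo-isotopic to the identity, and $N_{\varphi^k}\cong N\times S^1$.
\end{proof}

\section{Line Arrangements in the Ball}

We now turn to (C). The first ingredient is an elliptic curve in a projective surface, exactly half of whose first homology survives in an infinite cover. The idea of adding lines to a sparse arithmetic arrangement so as to identify some meridians of a pencil, and of using the covers of \cite{ST}, appears in \cite{OAI}. There it produces an abelian surface whose fundamental group has infinite cyclic image. We need a homological version for an elliptic curve. We prove it by Morse theory and use no result of \cite{OAI}.

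Let $\mathfrak o$ be the ring of integers of $\QQ(\sqrt2,i)$, and consider the Hermitian form $\langle x,x\rangle=|x_1|^2+|x_2|^2-\sqrt2\,|x_0|^2$. It is definite at the other archimedean place. Give
$$\BB=\{(z_1,z_2):|z_1|^2+|z_2|^2<\sqrt2\}$$
the complex hyperbolic metric $d$ with curvature in $[-4,-1]$, and let $o$ be the origin. Metric balls are Euclidean ellipsoids. Consider the lines
$$L_1,L_2:\ z_2=\pm z_1/2,\qquad L_3,L_4:\ z_2=\pm2z_1,\qquad L_5:\ z_1=1 .$$
Their multiple points in $\BB$ are $o$, $L_1\cap L_5$ and $L_2\cap L_5$, and no two of them meet on $\partial\BB$. Fix $r_0$ such that these three points are within distance $r_0$ of $o$. Write $L_j=v_j^\perp$ with $v_j\in\mathfrak o^3$.

For large $n$, the principal congruence subgroup $\Gamma(n)$ of the unitary group acts freely and cocompactly on $\BB$. Let $\cA$ be the union of the $\Gamma(n)$-translates of the $L_j$.

\begin{lem}\label{lem:clusters}
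Let $\rho>2r_0$. For large $n$ there is a locally finite family of disjoint closed balls $C_i$ of radius $\rho$, with centres $c_0=o,c_1,c_2,\dots$, such that:
\begin{enumerate}
\item every multiple point of $\cA$ is within distance $r_0$ of some $c_i$;
\item the lines of $\cA$ meeting $C_i$ are the images of some of the $L_j$ under a holomorphic isometry taking $o$ to $c_i$. For $i=0$ they are $L_1,\dots,L_5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w\in\Gamma(n)v_j$ and $w'\in\Gamma(n)v_k$, and suppose that their lines meet a common ball of radius $10\rho$. Then $\langle w,w'\rangle$ is bounded independently of $n$. At the definite place it is bounded by the Cauchy--Schwarz inequality. It is congruent to $\langle v_j,v_k\rangle$ modulo $n$, so for large $n$ the two are equal. If $j=k$, this forces $w=w'$, since the form is anisotropic over $\QQ(\sqrt2,i)$.

Now let $p$ be a multiple point. The vectors of the lines within distance $10\rho$ of $p$ have the same Gram matrix as a subfamily of the $v_j$. The spans of both families contain a positive definite plane, so they are nondegenerate. By Witt's theorem, an isometry $g$ carries that subfamily to the given vectors. Thus all multiple points within $10\rho$ of $p$ are within $r_0$ of $g(o)$. So the multiple points fall into classes of diameter at most $2r_0$, at mutual distance at least $10\rho$. Choose one centre $g(o)$ for each class.
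\end{proof}

Let $\QQ_-$ be the rank one local system on $\BB\setminus\cA$ with monodromy $-1$ around each line.

\begin{lem}\label{lem:inject}
If $\rho$ is large, then $H_1(C_0^\circ\setminus\cA;\QQ_-)\to H_1(\BB\setminus\cA;\QQ_-)$ is injective.
\end{lem}

\begin{proof}
Write $d(x)=d(o,x)$ and $B_r=\{d<r\}$. The \emph{foot} of a line is its point nearest to $o$. Put $s_0=\rho/2$ and $s_i=d(c_i)-\rho/2$ for $i\geq1$, numbered so that $s_1\leq s_2\leq\cdots$. For $i\geq1$ we claim:
\begin{enumerate}
\item[(a)] the nonempty convex set $C_i^\circ\cap B_{s_i}$ meets at most one line;
\item[(b)] a line meeting $C_i$ either has its foot in $C_i^\circ$ or meets $C_i^\circ\cap B_{s_i}$.
\end{enumerate}

For $x\in C_i^\circ\cap B_{s_i}$, both $d(c_i,x)$ and the Gromov product $(o|x)_{c_i}$ are at least $\rho/2$. By comparison with $\mathbb H^2$, the angle between $o$ and $x$ at $c_i$ tends uniformly to zero as $\rho\to\infty$. So, after we move $c_i$ to $o$, the set in (a) lies in an arbitrarily small Euclidean neighbourhood of a point of $\partial\BB$. The $L_j$ are disjoint on $\partial\BB$, which gives (a).

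For (b), suppose that the foot $q$ is not in $C_i^\circ$. Take $y$ on the line with $d(y,c_i)\leq r_0$, and take $x\in[q,y]$ with $d(x,c_i)=3\rho/4$. The right angle at $q$ gives $d(y)\geq d(q)+d(q,y)-\log4$. Hence, for large $\rho$,
$$d(x)\leq d(y)+\log4-d(x,y)\leq d(c_i)+2r_0+\log4-3\rho/4<s_i .$$

Put $\Omega_i(r)=(B_r\cup C_0^\circ\cup\dots\cup C_i^\circ)\setminus\cA$. The sets
$$C_0^\circ\setminus\cA=\Omega_0(s_0)\subset\Omega_0(s_1)\subset\Omega_1(s_1)\subset\Omega_1(s_2)\subset\cdots$$
exhaust $\BB\setminus\cA$. We show that each inclusion is injective on $H_1(-;\QQ_-)$.

The set $\Omega_i(s_i)$ is the union of $\Omega_{i-1}(s_i)$ and $C_i^\circ\setminus\cA$. By (a), their intersection is homotopy equivalent to a point or to a meridian circle. In either case its twisted $H_1$ is zero, and the Mayer--Vietoris sequence gives injectivity.

For $\Omega_i(s_i)\subset\Omega_i(s_{i+1})$, consider the compact region $\{s_i\leq d\leq s_{i+1}\}\setminus\bigcup_{j\leq i}C_j^\circ$. It contains no multiple point. By (b), it contains no foot on a sphere $\partial C_j$ with $j\leq i$. Let $x$ be a point of the region which is not a foot. There is a point $x'$ with $d(x')<d(x)$ which lies on the line through $x$, if there is one, and lies in $C_j^\circ$ if $x\in\partial C_j$ with $j\leq i$. This follows from (b) for $j\geq1$, and for $j=0$ from the fact that $C_0^\circ$ contains the feet of $L_1,\dots,L_5$.

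Near $x$, the constant vector field $x'-x$ is tangent to $\cA$. By convexity, it decreases $d$ and points into $C_j$ if $x\in\partial C_j$. Patching these fields and flowing, we see that the homotopy type of $\Omega_i(r)$ changes only at feet in the region. A foot is a nondegenerate minimum of $d$ on a submanifold of codimension two, so it adds a $1$-cell to the complement \cite[\S6.2]{GS}. Attaching $1$-cells is injective on $H_1$.
\end{proof}

We also need a theorem of Stover and Toledo \cite[Theorem 1.2 and \S2]{ST}. Consider the quotient of $\BB$ by a torsion-free cocompact congruence lattice defined by a Hermitian form over a number field. Then any sum of totally geodesic curves on it becomes divisible by two in the Picard group of some finite cover.

\begin{prop}\label{prop:surface}
There are a blow-up $P$ of a smooth compact ball quotient $\BB/\Gamma$, a smooth rational curve $R\subset P$ with a holomorphic retraction $P\to R$, and a double cover $S\to P$, such that:
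\begin{enumerate}
\item the branch curve $D$ is smooth and meets $R$ transversally in four points, so that the preimage of $R$ is an elliptic curve $E$;
\item if $\wt P$ is the universal cover of $P$ and $\wt S=S\times_P\wt P$, then a lift of $R$ induces a map $H_1(E)\to H_1(\wt S)$ of rank one.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Gamma\subset\Gamma(n)$ of finite index so that $\cA/\Gamma$ is divisible by two. Take the canonical resolution of the associated double cover. That is, blow up the multiple points, add the exceptional curves over triple points to the branch locus, and blow up the resulting nodes. Let $R$ be the exceptional curve over the image of $o$. Next take a general, sufficiently ample pencil through that point, and blow up its other base points, which are off $\cA/\Gamma$. The curve $R$ is a section of the pencil. This gives the retraction and (1). The last blow-ups do not affect $H_1$, and we ignore them below.

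The slope $z_2/z_1$ is a coordinate on $R$, with branch points $\pm\frac12,\pm2$. The real triangle $0\leq z_1\leq1$, $|z_2|\leq z_1/2$ has its sides on $L_1,L_2,L_5$. Blow up $o$ only. The preimage of the triangle in the double cover is then a disc, bounded by the essential loop in $E$ over $[-\frac12,\frac12]$. Resolving the two ordinary double points on this disc does not change $H_1$. So the rank in (2) is at most one.

Each irreducible curve of $\wt S$ over $\cA$ is preserved by the covering involution, and so is the homology class of its meridian. Removing such curves therefore does not change the anti-invariant part of $H_1$. Thus $H_1(\wt S)^-=H_1(\BB\setminus\cA;\QQ_-)$. By Lemma~\ref{lem:inject}, it suffices to find a twisted cycle in $R\setminus D$ which is nonzero in the blow-up of $C_0^\circ$ at $o$ with the five lines removed.

Take the imaginary axis of $R$, on which $\QQ_-$ is trivial. The points whose slope is $\infty$ or a real number of modulus greater than $2$ form a properly embedded contractible hypersurface of this space. Here we use that $|z_2/z_1|<1$ on $L_5\cap\BB$. Our cycle meets the hypersurface once and transversally, so it is nonzero.
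\end{proof}

\section{A Family of Quadric Bundles}

A point moving along $E$ sweeps out a nonzero class in $H_2$, so this motion does not factor through a circle up to homotopy. We replace it by the motion of a subvariety which records $H_1(E)$ but not $H_2(E)$.

Let $\wp\colon E\to R$ be the double cover, with the origin at a ramification point. Let $f$ be the equation of $D$, and write $\cO(D/2)$ for the square root of $\cO(D)$ defining $S$. Then $\wp^*f=\upsilon^2$, where $\upsilon$ is an odd section of $\wp^*\cO(2)$.

Let $A\to E$ be an isogeny. We will replace $A$ by a finite cover several times, pulling everything back. Put $B=P\times\PP^2$ and $B_R=R\times\PP^2$. Let $\tau,\ell,\kappa$ be the pullbacks of the positive generators of $H^2(-;\ZZ)$ of $E$, $R$, $\PP^2$ respectively. On $A\times B_R$, take external tensor products of line bundles $U_0,U_1,U_2$ with
$$c_1(U_0)=-2\ell+4\tau,\quad c_1(U_1)=\kappa+3\ell+3\tau,\quad c_1(U_2)=3\kappa+\ell-\tau .$$
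Pull them back to $A\times B$ by the retraction.

Identify $\PP(\CC^3)$ with $\mathrm{Sym}^2R$, and let $q_0$ be the discriminant form on $\CC^3$. Give
$$W=\cO^3\oplus\bigoplus_{i=0}^2(U_i\oplus U_i^{-1})$$
the sum $q$ of $q_0$ and the three hyperbolic forms. Put $V=W\oplus\cO(-D/2)$. In the bundle of lines $\PP(V)$, define
$$\cQ=\{[v:w]\ :\ q(v)=fw^2\}.$$
Since $D$ is smooth, $\cQ\to A$ is a smooth projective family of $12$-folds. Let $Q\subset\bP$ be the fibre of $\cQ\subset\PP(V)$ over $0\in A$, and let $h=c_1(\cO(1))$.

\begin{lem}\label{lem:trivial}
After a finite cover of $A$, $(W,q)$ is smoothly isomorphic to a quadratic bundle pulled back from $B$. Hence $(\PP(V),\cQ)\cong A\times(\bP,Q)$ over $A\times B$, compatibly with $\cO(1)$.
\end{lem}

\begin{proof}
The quadratic bundle $W$ is the complexification of the Euclidean bundle $W_\RR=\RR^3\oplus U_0\oplus U_1\oplus U_2$ on $A\times B_R$. The coefficient of $2\tau$ in $\ch(W)$ is
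$$4\sinh(-2\ell)+3\sinh(\kappa+3\ell)-\sinh(3\kappa+\ell).$$
Since $\ell^2=\kappa^3=0$, this equals $(-8+9-1)\ell+(3-3)\kappa+\frac16(27-27)\kappa^2\ell=0$. So the difference between $W_\RR$ and the pullback of $W_\RR|_{0\times B_R}$ is torsion in $KO(A\times B_R,0\times B_R)$. Multiplication by $k$ on $A$ acts by $k$ and $k^2$ on the two steps of the skeletal filtration, so a suitable multiplication kills this difference. The rank $9$ exceeds $\dim_\RR(A\times B_R)=8$, so the stably isomorphic bundles are isomorphic.
\end{proof}

Let $Q_R\subset\bP_R$ be the restrictions to $B_R$, and let $\wt Q\subset\wt\bP$ be the pullbacks to $\wt P\times\PP^2$. We embed $Q_R$ in $\wt Q$ by the chosen lift of $R$. The quadrics are reduced and simply connected. So $Q_R$ is simply connected and $\wt Q$ is the universal cover of $Q$ \cite[Lemma 1.5]{No}.

\begin{lem}\label{lem:coho}
Let $(\bP',Q',S')$ be $(\bP_R,Q_R,E)$ or $(\wt\bP,\wt Q,\wt S)$. There are isomorphisms, compatible with restriction,
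\begin{align*}
H^i(\bP',Q')&\cong H^{i-9}(S'\times\PP^2)^-\qquad(i\leq17),\\
H^9(Q')&\cong H^{10}(\bP',Q')\cong H^1(S')^- .
\end{align*}
Multiplication by $h$ is zero on $H^9(Q')$ and injective on $H^8(Q')$.
\end{lem}

\begin{proof}
In degrees at most $17$, the cohomology of $\PP^9$ relative to a quadric of corank one vanishes. Relative to a smooth quadric it has rank one, lies in degree $9$, and is generated by the difference of the two families of maximal linear subspaces. These families correspond to the two square roots of $f$. The Leray spectral sequence gives the first isomorphism.

The space $\bP'$ has no odd cohomology. Restriction to $Q'$ followed by the Gysin map is multiplication by $2h$, so restriction is injective on $H^{10}(\bP')$. This gives the second line. Since $H^8(Q')=H^8(\bP')$, it also gives the assertion on $H^8$. Finally, multiplication by $2h$ on $H^9(Q')$ factors through $H^{11}(\bP')=0$.
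\end{proof}

The moving subvariety comes from Euler's addition theorem. The formula
$$\Sigma(\wp(t),\wp(s))=\{\wp(s+t),\wp(s-t)\}$$
defines a morphism $R\times R\to\mathrm{Sym}^2R$ of bidegree $(2,2)$. We regard it as a nowhere zero section of $\cO(2,2)^3$. Its discriminant has bidegree $(4,4)$ and vanishes on the eight rulings where $2t=0$ or $2s=0$. After scaling, therefore,
$$q_0(\Sigma)=\upsilon(t)^2f(\wp(s)).$$
So $(\Sigma,\upsilon(t))$ spans an isotropic line subbundle $\Xi\subset\cO^3\oplus\cO(-D/2)$ over $A\times B_R$, where $t\in E$ is the image of the point of $A$. We have $c_1(\Xi)=-2\ell-4\tau$. Put
$$V'=\Xi\oplus U_0,\qquad\cZ=\PP(V')\subset\cQ .$$
The bundle $V'$ is the tensor product of $\cO_R(-2)$ with a bundle of degree zero on $A$. The latter is smoothly trivial. Thus $\cZ\cong A\times Z$ with $Z=\PP^1\times R\times\PP^2$, and both $V'$ and $\cO(1)$ are pulled back from $Z$. By Lemma~\ref{lem:trivial}, $\cZ$ is given by a family of embeddings
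$$g\colon A\times Z\to Q_R .$$

\begin{lem}\label{lem:g}
The family $g$ has the following properties.
\begin{enumerate}
\item The composite $A\times Z\to\bP_R$ is homotopic to $g_0\circ\mathrm{pr}_Z$, where $g_0\colon Z\to\bP_R$ is an isomorphism on $H_2(-;\ZZ)$.
\item The Chern character of the normal bundle $\nu$ of $\cZ$ in $\cQ$ is pulled back from $Z$.
\item The map $g^*\colon H^9(Q_R)\to H^1(A)\otimes H^8(Z)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g_0$ be the restriction to $0\times Z$, which is the inclusion of a projective subbundle. Both maps are given by embeddings of the same line bundle in the same complex bundle of rank $10$ over $A\times Z$. Since $\dim_\RR(A\times Z)=10$, any two such embeddings are homotopic.

(2) In $K$-theory, $\nu=N_{R/P}+(V-V')\otimes\cO(1)-\cO(2)$.

(3) Choose orthogonal vectors $e_0,e_1\in\CC^3$ with $q_0(e_0)=1$, where $e_1$ represents the double point $2\wp(c)$ for a general $c\in E$. Make the base change $\wp\colon E\to R$, with variable $s$. Over $A\times E\times\PP^2$ we have the maximal isotropic subbundle
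$$I=I_0\oplus U_0^{-1}\oplus U_1\oplus U_2,\qquad I_0=\bigl\langle(e_1,0),\,(\upsilon(s)e_0,1)\bigr\rangle .$$
For $\alpha\in H^1(E)$, let $x_\alpha\in H^9(A\times Q_R)$ be the Gysin image of $\alpha$ from $\PP(I)$. Its Gysin image in $A\times\bP_R$ is the transfer of $\alpha\cdot c_5((V/I)(1))$. This vanishes, because the Chern classes of $I$ come from $A\times B_R$ and $H^1(R)=0$. So $hx_\alpha=0$. By Lemma~\ref{lem:coho} and the K\"unneth formula, $x_\alpha\in H^9(Q_R)$.

To restrict $x_\alpha$ to $\cZ$, we intersect $\PP(I)$ with $\cZ\times_RE$. This takes place in the smooth locus $\{v\neq0\}$ of the base-changed quadric bundle. First restrict to the subquadric where the coordinates in $U_1^{\pm1}$ and $U_2^{\pm1}$ vanish. By the excess intersection formula, $[\PP(I)]$ restricts to
$$[\PP(I_0\oplus U_0^{-1})]\cdot c_2\bigl((U_1^{-1}\oplus U_2^{-1})(1)\bigr).$$
Next, $\PP(I_0\oplus U_0^{-1})$ meets $\cZ\times_RE$ in the section $\PP(\Xi)$ over $\Theta\times\PP^2$, where $\Theta\subset A\times E$ is the locus $\Xi\subset I_0$. This locus is given by
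$$\Sigma\equiv\upsilon(t)\upsilon(s)e_0\pmod{e_1}.$$

We have $\Sigma\in\langle e_0,e_1\rangle=e_1^\perp$ exactly on the four curves $s\pm t=\pm c$. On each of them $\Sigma\equiv\epsilon\,\upsilon(t)\upsilon(s)e_0$, with a constant sign $\epsilon$. Replacing $t$ by $-t$, or $s$ by $-s$, reverses $\epsilon$. So $\Theta$ is the preimage of two parallel curves among the four. In particular the intersection is proper, and its multiplicities are positive. The class $c_2$ above has degree $3$ on $\PP^2$.

It follows that, for $\alpha'\in H^1(A)$, the integral $\int_{\cZ}x_\alpha\alpha'$ is a fixed nonzero multiple of $\int_A\alpha\alpha'$, where $\alpha$ is pulled back by the isogeny. This pairing is nondegenerate, and both spaces in (3) have dimension two.
\end{proof}

\section{Examples}

We first show that, inside $\wt Q$, the family $g$ depends on only one of the two circles of $A$.

\begin{prop}\label{prop:factor}
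After a finite cover of $A$, there is a decomposition $A=S^1\times S^1$ such that $g\colon A\times Z\to\wt Q$ is homotopic to a map independent of the first coordinate.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:coho}, the pairs $(\bP_R,Q_R)$ and $(\wt\bP,\wt Q)$ have no rational homology below degree $10$. By Proposition~\ref{prop:surface} and the rational Hurewicz theorem, some $a\in\pi_{10}(\bP_R,Q_R)$ of infinite order dies in $\pi_{10}(\wt\bP,\wt Q)$. Put $Q^+=Q_R\cup_{\partial a}e^{10}$. The inclusion of $Q_R$ in $\wt Q$ extends to $Q^+$, so it suffices to construct the homotopy in $Q^+$.

The element $a$ also extends the inclusion $Q_R\subset\bP_R$ to a map $u\colon Q^+\to\bP_R$. By Lemma~\ref{lem:coho},
$$H^i(u)=0\ \ (i\leq9),\qquad H^{10}(u)\cong\QQ,\qquad H^{11}(u)=0 .$$
Make $u$ a fibration. Its fibre $\Phi$ is simply connected, since $u$ is onto on $\pi_2$ by Lemma~\ref{lem:g}(1). The relative Serre spectral sequence shows that the first nonzero reduced cohomology of $\Phi$ is $H^9(\Phi)\cong\QQ$, and that
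$$d_2\colon H^{10}(\Phi)\to H^2(\bP_R)\otimes H^9(\Phi)$$
is injective.

By Lemma~\ref{lem:g}(1), we may regard $g$ as a map from $A$ to a component $\mathcal M$ of the space of sections of $g_0^*u$. This component is nilpotent of finite type \cite{Mo}. Since $Z$ is formal, $g_0^*u$ has a relative Sullivan model
$$H^*(Z)\otimes\textstyle\bigwedge(\xi,\zeta_1,\dots,\zeta_r,\dots),\qquad d\xi=0,\quad d\zeta_j=h_j\xi .$$
Here $|\xi|=9$, $|\zeta_j|=10$, and the other generators have higher degree. The classes $h_j\in H^2(Z)$ are linearly independent, because $d_2$ and $g_0^*|_{H^2}$ are injective.

The ranks of the groups $\pi_i(\mathcal M)$ are computed by the complex of $H^*(Z)$-linear derivations of degree $-i$ from this model to $H^*(Z)$; see \cite{Ha} and \cite[\S11]{Su}. A derivation of degree $-1$ is determined by the image of $\xi$ in $H^8(Z)$. So $\pi_1(\mathcal M)$ has rank at most one. A derivation of degree $-2$ is determined by the images of the $\zeta_j$ in $H^8(Z)$. The boundary of the derivation $\xi\mapsto\beta\in H^6(Z)$ is $\zeta_j\mapsto\pm h_j\beta$. By Poincar\'e duality, every derivation of degree $-2$ has this form. So $\pi_2(\mathcal M)$ is finite.

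After a finite cover, we can write $A=S^1\times S^1$ with the first circle trivial in $\pi_1(\mathcal M)$. The only obstruction to making $A\to\mathcal M$ independent of the first coordinate lies in $H^2(A;\pi_2(\mathcal M))$, with local coefficients. This group is finite, and a $k$-fold cover of the first circle multiplies the obstruction by $k$.
\end{proof}

\begin{thm}\label{thm:example}
In every odd dimension at least $25$ there is a closed manifold $M$ such that:
\begin{enumerate}
\item $M\times S^1$ is diffeomorphic to a smooth complex projective variety;
\item $M$ is a smooth bundle over $S^1$ whose fibre is a projective manifold, and $\pi_1(M)\cong\Gamma\times\ZZ$ for a torsion-free cocompact lattice $\Gamma\subset PU(2,1)$;
\item every finite cover of $M$ has trivial Gottlieb group.
\end{enumerate}
In particular, no finite cover of $M$ is homotopy equivalent to a product with a circle or to a compact co-K\"ahler manifold.
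\end{thm}

\begin{proof}
The last sentence follows from (3) and Theorem~\ref{thm:BO}. Products with projective spaces preserve (1)--(3), so it is enough to treat dimension $25$.

Let $g'\colon S^1\times Z\to\wt Q$ be the map given by Proposition~\ref{prop:factor}, and project it to $Q$. The real dimensions of $Z$ and $Q$ are $8$ and $24$, and $2\cdot8+3<24$. So we may take both $g'$ and the homotopy from $g$ to be families of embeddings of $Z$ in $Q$. Let $\cZ'\subset S^1\times Q$ be the submanifold swept out by $g'$. Isotopy extension gives a diffeomorphism of pairs over $A$,
$$(\cQ,\cZ)\cong S^1\times(S^1\times Q,\cZ').$$

We next compare complex structures on the normal bundle. Let $J$ be that of $\nu$, and let $J_0$ be the pullback of its restriction to $\mathrm{pt}\times\cZ'$. The complex rank is $8$ and the base has real dimension $10$, so we are in the stable range. The difference of $J$ and $J_0$ lies in $[\Sigma\cZ'_+,O/U]$. The map $O/U\to BU$ is injective on rational homotopy groups, so this difference is torsion by Lemma~\ref{lem:g}(2). A finite cover of the first circle kills it.

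The diffeomorphism type of a blow-up depends only on the centre and on the homotopy class of the normal complex structure. Hence the projective variety $\mathrm{Bl}_{\cZ}\cQ$ is diffeomorphic to $S^1\times M$, where
$$M=\mathrm{Bl}_{\cZ'}(S^1\times Q).$$
This manifold fibres over $S^1$ with fibre $F=\mathrm{Bl}_ZQ$, and $\pi_1(M)=\Gamma\times\ZZ$. This proves (1) and (2).

Suppose that $\gamma\neq1$ is a Gottlieb element of a finite cover. Finite index subgroups of $\Gamma$ have trivial centralizer in $\Gamma$, so $\gamma\in1\times\ZZ$. Let $M'$ be the cover with fundamental group $\langle\gamma\rangle$. It is the blow-up of $S^1\times\wt Q$ along all lifts of $\cZ'$, and it fibres over the circle with fibre the universal cover $\wt F$. The map $\mu_\gamma$ lifts to $M'$ and induces a derivation of $H^*(M')$ of degree $-1$. Composing with restriction, we get a derivation
$$\delta\colon H^*(M')\to H^{*-1}(\wt F).$$
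It is nonzero on $H^1(S^1)$. It vanishes on $H^2(M')$, since $H^1(\wt F)=0$.

By Proposition~\ref{prop:surface} and Lemma~\ref{lem:coho}, some $x\in H^9(\wt Q)$ has nonzero restriction to $Q_R$. The class $y=h\ell\kappa^2$ restricts to a generator of $H^8(Z)$, and $\delta y=0$. By Lemma~\ref{lem:g}(3), $g'^*x=\eta\times y|_Z$ with $0\neq\eta\in H^1(S^1)$. Scale $x$ so that $\delta\eta=1$.

Let $e\in H^2(M')$ be dual to the exceptional divisor over the lift $g'$. The class $x-\eta y$ vanishes on this divisor, so $e(x-\eta y)=0$. Also $hx=0$, by Lemma~\ref{lem:coho}. Applying $\delta$ to these two relations gives
\begin{equation}\label{eq:relations}
e\,\delta x=e\,y,\qquad h\,\delta x=0\qquad\text{in }H^{10}(\wt F).
\end{equation}

Let $b\colon\wt F\to\wt Q$ be the blow-down. The second relation gives $h\,b_*\delta x=0$, so $b_*\delta x=0$ by Lemma~\ref{lem:coho}. By the blow-up formula, $\delta x$ is a Gysin image from the union of the exceptional divisors. Its restriction to the divisor $\PP(\nu|_Z)$ dual to $e$ therefore has the form $\sum_{i=1}^4e^iz_i$ with $z_i\in H^{8-2i}(Z)$. The first relation in \eqref{eq:relations} becomes
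$$\sum_{i=1}^4e^{i+1}z_i=e\,y|_Z .$$
But $1,e,\dots,e^7$ is a basis of $H^*(\PP(\nu|_Z))$ over $H^*(Z)$, and $y|_Z\neq0$. This contradiction proves (3).
\end{proof}

\begin{rem}
By Theorem~\ref{thm:profinite}, a finite cyclic cover of this $M$ does split off a circle after completion. So profinite completion loses the obstruction, even though $\pi_1(M)$ is linear and residually finite.

Three questions are not settled here. We do not know whether Theorem~\ref{thm:profinite} holds with ``K\"ahler'' in place of ``projective''. We do not know whether $N$ in Theorem~\ref{thm:cyclic} can be taken to be K\"ahler, as it can under the hypothesis of Theorem~\ref{thm:BO}. Finally, we have not determined the least dimension of an example as in Theorem~\ref{thm:example}.
\end{rem}

\end{document}
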